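\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\E}{\operatorname{E}}

\title{The Limiting Structural Entropy of One-Dimensional Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ points independently and uniformly in $[0,1]$, join those at distance at most $r$, and discard the labels. We determine the entropy per node of the resulting structure up to $o(1)$, uniformly in $r\in(0,1)$. It equals $\Phi(r)\exp(-e^{-nr}\log_2 n/h_*)$, where $\Phi$ is piecewise linear and $h_*=\Phi(0+)$. The best previous bounds, in the connected regime, were $(1-r)\log_2e$ and $2(1-r)$. We show that $\Phi(r)=2(1-r)$ exactly when $r\ge1/2$. For fixed $r$, the total entropy is $n\Phi(r)+O(\log n)$. The entropy per node rises from $0$ to $h_*$ in the window $nr=\ln\ln n+O(1)$, well below the connectivity threshold, and for constant $nr$ the total entropy is $n^{\beta+o(1)}$ with $0<\beta<1$. We also find the limit for an arbitrary density of the locations when $r$ is fixed, and when $r\to0$ with $nr/\log n\to\infty$. The constant $h_*$ is the limiting entropy rate of random heaps. We do not obtain it in closed form, but we give a formula with an explicit error bound and prove that $1.69<h_*<1.83$.
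\end{abstract}

\section{Introduction}
The structural entropy of a random graph is the Shannon entropy of its isomorphism class. It measures the storage that the graph requires when the names of the nodes do not matter. Choi and Szpankowski~\cite{CS} found its asymptotics for the Erd\H{o}s--R\'enyi model. In a random geometric graph (RGG) the edges are strongly dependent, and much less is known.

Badiu and Coon~\cite{BC} studied the structure $S_{n,r}$ of the RGG with $n$ uniform points in $[0,1]$ and connection range $r$. Their Theorem~2 places $H(S_{n,r})/n$ asymptotically between $(1-r)\log_2e$ and $2(1-r)$ for fixed $r$. It places it between $\log_2e\approx1.44$ and $2$ when $r$ vanishes above the connectivity threshold $\ln n/n$. Below that threshold they gave only upper bounds, and they asked for the value up to $o(1)$. Paton \emph{et al.}~\cite{Paton} obtained the bound $O(n)$ at constant average degree. Vippathalla, Coon and Badiu~\cite{VCB} recently found the leading term of the entropy of the labeled graph. For the one-dimensional structure they rely on the bounds of~\cite{BC}, which to our knowledge have not been improved.

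In this paper we answer the question of~\cite{BC} for every connection range. Our main result, Theorem~\ref{th:main}, states that
\[
\frac1nH(S_{n,r})=\Phi(r)\exp\left(-\frac{e^{-nr}\log_2n}{h_*}\right)+o(1)
\]
uniformly in $r$, with $h_*$ and $\Phi$ defined in Proposition~\ref{prop:h} and~\eqref{eq:Phi}. Sec.~\ref{sec:prelim} recalls the model and the ordered graph of~\cite{BC}.

In Sec.~\ref{sec:traces}, we cut $[0,1]$ into columns of length $r$ and read the points in order of their positions modulo $r$. The graph then becomes a random word in which only the relative order of neighbouring letters can be observed. This is a spatial version of the block partition used for counting in~\cite[App.~D]{BC}. Such objects are known as traces, or heaps of pieces~\cite{CF,Viennot}. Their entropy rate was studied by Savari~\cite{Savari} under the name of interchange entropy, and by Vershik, Nechaev and Bikbov~\cite{VNB} as the entropy of a random walk on the locally free semigroup. The latter assert that the constant we call $h_*$ equals $\log_23$. We show that it is larger.

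In Sec.~\ref{sec:ordered}, we compute the entropy of the ordered graph with an explicit error term. In Sec.~\ref{sec:struct}, we find how much is saved by forgetting the order of the connected components, a problem of the kind studied in multiset coding~\cite{VG}. This saving produces the exponential factor above. We also obtain the growth exponent at constant average degree (Theorem~\ref{th:sparse}) and treat general densities (Theorem~\ref{th:density}). The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Graph Model}
The locations $X_1,\dots,X_n$ are independent and uniformly distributed (i.u.d.) on $[0,1]$, except in Sec.~\ref{sec:density}. Two nodes are adjacent if their distance is at most $r\in(0,1)$. The structure $S_{n,r}$ is the isomorphism class of this graph. The \emph{ordered graph} $\hat G_{n,r}$ is the same graph with its nodes numbered from left to right. We drop the subscripts when they are clear, and we ignore ties, which have probability zero. Throughout, $x=nr$, $\log=\log_2$, $[k]=\{1,\dots,k\}$ and $y^+=\max\{y,0\}$.

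\subsection{Components and Structures}
The ordered graph is a left-to-right list $(C_1,\dots,C_K)$ of connected ordered graphs. We write $|C|$ for the number of nodes of $C$. Each of the $n-1$ inner spacings exceeds $r$ with probability $(1-r)^n$, so
\begin{equation}\label{eq:K}
\E K=1+(n-1)(1-r)^n\le1+ne^{-x}.
\end{equation}
We use two facts from~\cite[Lemma~3 and App.~B]{BC}. Isomorphic connected ordered graphs are equal or are mirror images. The number of connected ordered graphs on $m$ nodes is at most the $(m-1)$th Catalan number, and hence at most $4^{m-1}$. By the first fact, a structure with $K$ components comes from at most $2^KK!$ ordered graphs. Therefore
\begin{equation}\label{eq:GS}
0\le H(\hat G)-H(S)=H(\hat G\mid S)\le\log(2n)\,\E K .
\end{equation}

\subsection{Entropy Inequalities}
A nonnegative integer random variable with mean $y$ has entropy at most
\[
g(y)=(1+y)\log(1+y)-y\log y .
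\]
The function $g$ is increasing and concave, and $\log(1+y)\le g(y)\le\log(e(1+y))$. A \emph{subprobability} is a function $Q\ge0$ with $\sum_yQ(y)\le1$. For any such $Q$, we have $H(Y)\le\E[-\log Q(Y)]$. See~\cite{CT} for these facts.

\section{Traces and Their Entropy}\label{sec:traces}
\subsection{Folding the Interval}
\begin{definition}[Trace]
The trace of a word $w$ over $[k]$ is $\tau(w)=(w^{(1)},\dots,w^{(k)})$, where $w^{(j)}$ is obtained from $w$ by erasing all letters other than $j$ and $j+1$.
\end{definition}

Two words have the same trace exactly when they are related by swaps of adjacent letters that differ by at least two~\cite{DM}, so this agrees with the usual definition. A trace determines the letter counts, and hence the length $|\tau|$. The trace of a concatenation is the coordinatewise concatenation of the traces. Conversely, the trace of a concatenation and the letter counts of the pieces determine the traces of the pieces.

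Call $[(j-1)r,jr)$ the $j$th \emph{column}. A point at $(j-1)r+t$ in this column has \emph{height} $t$. The \emph{folded word} of a run of consecutive columns lists the column indices of its points in order of increasing height.

\begin{lemma}\label{lem:fold}
The trace of the folded word determines, and is determined by, the ordered graph induced on these columns together with the number of points in each column.
\end{lemma}
\begin{IEEEproof}
Points in one column are adjacent. Points whose column indices differ by at least two are not. A point of height $t$ in column $j$ is adjacent to a point of height $t'$ in column $j+1$ if and only if $t'\le t$. Thus the $a$th point of column $j$ is adjacent to the $b$th point of column $j+1$ if and only if the $b$th letter $j+1$ precedes the $a$th letter $j$. Given the counts, these comparisons are equivalent to $w^{(j)}$.
\end{IEEEproof}

\subsection{Entropy Rate}
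Let $\lambda$ be a probability vector on $[k]$, and let $\tau_m$ be the trace of $m$ independent letters with law $\lambda$. Put $F_\lambda(m)=H(\tau_m)$ and $\mu_\lambda(\tau)=\Prob(\tau_{|\tau|}=\tau)$. For uniform $\lambda$ we use the subscript $k$ instead. The existence of the rate below is known~\cite{Savari,VNB}. We include the proof because we need the error bound.

\begin{lemma}\label{lem:rate}
The limit $\eta(\lambda)=\lim_mF_\lambda(m)/m$ exists, and for all $m$,
\begin{equation}\label{eq:rate}
0\le F_\lambda(m)-m\eta(\lambda)\le k\,g(m/k).
\end{equation}
Moreover, $\E\big(-\log\mu_\lambda(\tau_m)-m\eta(\lambda)\big)^+=o(m)$ as $m\to\infty$.
\end{lemma}
\begin{IEEEproof}
Concatenation shows that $F_\lambda$ is subadditive. This gives the limit and the left inequality. Now cut a word of length $jm$ into $j$ pieces of length $m$. The letter counts of one piece have entropy at most $\sum_ig(m\lambda_i)\le kg(m/k)$. Hence $jF_\lambda(m)\le F_\lambda(jm)+jkg(m/k)$. Divide by $j$ and let $j\to\infty$.

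For the last claim, note that $\mu_\lambda(\tau(ww'))\ge\mu_\lambda(\tau(w))\mu_\lambda(\tau(w'))$. Cut the word into pieces of a fixed length $b$ and a shorter remainder. The law of large numbers in $L^1$ gives $\E(-\log\mu_\lambda(\tau_m)-mF_\lambda(b)/b)^+=o(m)$. Now let $b\to\infty$.
\end{IEEEproof}

Write $\eta_k$ for the rate of the uniform law on $[k]$, and set
\[
h_k=(k+1)\eta_{k+1}-k\eta_k .
\]
Since $\eta_1=0$, we have $k\eta_k=h_1+\dots+h_{k-1}$.

\begin{proposition}\label{prop:h}
The sequence $h_k$ is nonnegative and nonincreasing. Its limit $h_*$ satisfies, for all $k$,
\begin{equation}\label{eq:sandwich}
(1-1/k)\,h_*\le\eta_k\le h_*\le h_k .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Take independent unit-rate Poisson processes $\Pi_1,\Pi_2,\dots$ on $[0,t]$. Reading the points of $\Pi_a,\dots,\Pi_b$ in increasing order gives a uniform word of Poisson length. Let $T_{a,b}$ be its trace. By~\eqref{eq:rate} and the concavity of $g$, we have $H(T_{1,k})=tk\eta_k+O(\log t)$ as $t\to\infty$.

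The trace $T_{1,k+1}$ is equivalent to the pair $(T_{1,k},T_{k,k+1})$, so $h_k\ge0$. Also,
\begin{align*}
H(T_{1,k+2})-H(T_{1,k+1})&=H(T_{k+1,k+2}\mid T_{1,k+1})\\
&\le H(T_{k+1,k+2}\mid T_{2,k+1})=H(T_{1,k+1})-H(T_{1,k}).
\end{align*}
Thus $h_{k+1}\le h_k$. It follows that $k\eta_k\ge(k-1)h_*$ and $\eta_k\to h_*$. Finally, $T_{1,jk}$ determines $j$ independent copies of $T_{1,k}$. So $\eta_k\le\eta_{jk}$, and letting $j\to\infty$ gives $\eta_k\le h_*$.
\end{IEEEproof}

\subsection{The Constant $h_*$}
\begin{proposition}\label{prop:num}
Let $b_s$ be the entropy of the binomial law with parameters $s$ and $1/2$. Then $h_1=2$,
\[
h_2=3\log3-4+\sum_{s\ge1}\frac{2^s}{3^{s+1}}\,b_s\approx1.829,
\]
and $1.69<h_*\le h_2<1.83$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:num}.
\end{IEEEproof}

The constant can be computed to any precision. Let $\nu(\tau)$ be the number of words with trace $\tau$, so that $F_k(m)=m\log k-\E\log\nu(\tau_m)$. Take $m=k^2$ in~\eqref{eq:rate}, and use~\eqref{eq:sandwich} with $h_*\le2\le g(k)$. This gives
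\begin{equation}\label{eq:compute}
\left|h_*-\Big(\log k-\frac1{k^2}\E\log\nu(\tau_{k^2})\Big)\right|\le\frac{g(k)}k .
\end{equation}
The number $\nu(\tau)$ counts the linear extensions of a poset with $|\tau|$ elements, and such counts can be approximated within a factor of two in randomized polynomial time~\cite{DFK}. Sampling therefore estimates $h_*$ within $\epsilon$ in time polynomial in $1/\epsilon$.

Theorem~4 of~\cite{VNB} (arXiv version) asserts that $\eta_k=\log3+O(1/k)$. Since $\log3<1.59$, Propositions~\ref{prop:h} and~\ref{prop:num} show that this is incorrect. The derivation there replaces $\nu(\tau(w))$ by the product, over the prefixes of $w$, of the number of distinct letters that can be commuted to the end of the prefix. These quantities differ: for $w=113$ they are $3$ and $2$.

\section{Entropy of the Ordered Graph}\label{sec:ordered}
Define
\begin{equation}\label{eq:Phi}
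\Phi(r)=\sum_{j\ge1}h_j\min\{r,(1-jr)^+\}.
\end{equation}
In words, each node in column $j+1$ costs $h_j$ bits. With $k=\lfloor1/r\rfloor$ and $s=1-kr$, we have
\begin{equation}\label{eq:Phi2}
\Phi(r)=rk\eta_k+sh_k=s(k+1)\eta_{k+1}+(r-s)k\eta_k .
\end{equation}
So $\Phi$ is the linear interpolation of the values $\Phi(1/k)=\eta_k$. The weights in~\eqref{eq:Phi} sum to $1-r$, and $s(k+1)+(r-s)k=1$. Hence~\eqref{eq:sandwich} gives
\begin{equation}\label{eq:Phi3}
(1-r)h_*\le\Phi(r)\le h_* .
\end{equation}

\begin{proposition}\label{prop:ordered}
For all $n$ and all $r\in(0,1)$,
\[
|H(\hat G_{n,r})-n\Phi(r)|\le6g(nr)/r .
\]
\end{proposition}
\begin{IEEEproof}
With $k$ and $s$ as above, heights below $s$ occur in $k+1$ columns, and the other heights occur in $k$ columns. Split the folded word as $w'w''$, where $w'$ lists the points of height below $s$. Its length $M$ is binomial with mean $n(k+1)s$. Given $M$, the words $w'$ and $w''$ are independent and uniform over $[k+1]$ and $[k]$.

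Let $\mathbf N$ be the vector of the $2k+1$ letter counts of $w'$ and $w''$, and put $\gamma=(2k+1)g(nr)$. Then $H(M)\le H(\mathbf N)\le\gamma$. By Lemma~\ref{lem:fold}, $(\hat G,\mathbf N)$ is equivalent to $(\tau(w'),\tau(w''))$. Therefore
\[
H(\hat G,\mathbf N)=H(M)+\E F_{k+1}(M)+\E F_k(n-M).
\]
By~\eqref{eq:rate},~\eqref{eq:Phi2} and the concavity of $g$, the right side lies between $n\Phi(r)$ and $n\Phi(r)+2\gamma$. The left side lies between $H(\hat G)$ and $H(\hat G)+\gamma$. Finally, $2k+1\le3/r$.
\end{IEEEproof}

The error is $6ng(x)/x$, which is $o(n)$ whenever $x\to\infty$.

\section{Structural Entropy}\label{sec:struct}
\subsection{Forgetting the Order of the Components}
We first need a code that spends about $h_*$ bits per node on the components individually, and not only on average over the graph.

\begin{lemma}\label{lem:code}
Suppose that $r\to0$ and $nr\to\infty$, and let $\epsilon>0$. There is a subprobability $q$ on connected ordered graphs such that $\ell=-\log q$ satisfies, for all large $n$,
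\[
\E\sum_{i=1}^K\big(\ell(C_i)-h_*|C_i|\big)^+\le\epsilon n .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

The next result says that forgetting the order saves $\log n$ bits on each component, or the whole cost of the component if that is smaller.

\begin{proposition}\label{prop:forget}
If $r\to0$ and $nr\to\infty$, then
\[
H(S_{n,r})=\E\sum_{i=1}^K\big(h_*|C_i|-\log n\big)^++o(n).
\]
\end{proposition}
\begin{IEEEproof}
Denote the expectation by $R$. Fix $\epsilon\in(0,1)$ and take $q$ from Lemma~\ref{lem:code}. By~\eqref{eq:K}, $\E K=o(n)$.

For the upper bound, let $N_C$ be the number of $i$ with $C_i=C$. These counts determine $S$. Put $\theta_C=\frac12\min\{1,\epsilon nq(C)\}$, and consider the product of geometric laws $Q=\prod_C(1-\theta_C)\theta_C^{N_C}$. We have $-\log(1-\theta)\le2\theta$ on $[0,\frac12]$, and $\sum_C2\theta_C\le\epsilon n$. Hence
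\[
H(S)\le\epsilon n+\E\sum_i\Big[1+\big(\ell(C_i)-\log(\epsilon n)\big)^+\Big]\le R+2\epsilon n+\Big(1+\log\frac1\epsilon\Big)\E K .
\]

For the lower bound, condition on $S$, which fixes $K$. At most $2K\le2n$ ordered graphs are isomorphic to a component of $S$. So
\[
q_S(C)=\frac12q(C)+\frac1{4n}\mathbf 1\{C\text{ is isomorphic to a component of }S\}
\]
is a subprobability. Applying it to each of $C_1,\dots,C_K$ gives
\[
H(\hat G\mid S)\le\E\sum_i\big[2+\min\{\log n,\ell(C_i)\}\big]\le\E\sum_i\min\{\log n,h_*|C_i|\}+\epsilon n+2\E K .
\]
By Proposition~\ref{prop:ordered} and~\eqref{eq:Phi3}, $H(\hat G)=h_*n+o(n)$. Subtracting, and using $\sum_i|C_i|=n$, we obtain $H(S)\ge R-\epsilon n-o(n)$. Since $\epsilon$ is arbitrary, the result follows.
\end{IEEEproof}

\subsection{Constant Average Degree}
For a connected ordered graph $C$, let $\pi_x(C)$ be the probability that $|C|$ points separated by independent unit-mean exponential gaps induce $C$ with range $x$. Define
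\[
\beta(x)=\inf\Big\{\beta>0:\ \sum_C\pi_x(C)^\beta<\infty\Big\}.
\]

\begin{theorem}\label{th:sparse}
For every fixed $x>0$,
\[
H(S_{n,x/n})=n^{\beta(x)+o(1)},\qquad0<\beta(x)\le\frac2{2-\log(1-e^{-x})}<1 .
\]
Moreover, for every $x_0>0$ there is $\beta_0<1$ such that $H(S_{n,r})=O(n^{\beta_0})$ uniformly over $nr\le x_0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sparse}.
\end{IEEEproof}

Thus the linear upper bounds of~\cite{BC,Paton} exceed the true value by a power of $n$ in this regime.

\subsection{The Limit for i.u.d.\ Points}
\begin{theorem}\label{th:main}
For i.u.d.\ locations,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\ \sup_{0<r<1}\left|\frac{H(S_{n,r})}n-\Phi(r)\exp\left(-\frac{e^{-nr}\log n}{h_*}\right)\right|=0 .
\end{equation}
Furthermore, whenever $nr\ge\ln n$,
\begin{equation}\label{eq:finite}
|H(S_{n,r})-n\Phi(r)|\le10g(nr)/r .
\end{equation}
In particular, $H(S_{n,r})=n\Phi(r)+O(\log n)$ for fixed $r$.
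\end{theorem}
\begin{IEEEproof}
If $x\ge\ln n$, then~\eqref{eq:K},~\eqref{eq:GS} and the concavity of $g$ give
\[
H(\hat G\mid S)\le2\log(2n)\le4g(n)\le4g(nr)/r .
\]
Together with Proposition~\ref{prop:ordered}, this proves~\eqref{eq:finite}.

Put $y=e^{-x}\log n/h_*$. To prove~\eqref{eq:main}, it suffices to treat an arbitrary sequence $r=r_n$. After passing to a subsequence, one of three cases holds.

\emph{Case 1: $x\ge\ln n$.} Then $y\to0$, and~\eqref{eq:finite} applies with error $o(n)$.

\emph{Case 2: $x$ is bounded.} Then $y\to\infty$, and $H(S)=o(n)$ by Theorem~\ref{th:sparse}.

\emph{Case 3: $x\to\infty$ and $x<\ln n$.} Then $\Phi(r)\to h_*$. Let $m=\lceil\log n/h_*\rceil$. Since $\E K=o(n)$, Proposition~\ref{prop:forget} gives
\[
H(S)=h_*\E\sum_i(|C_i|-m)^++o(n).
\]
The sum counts the nodes that are preceded by $m$ consecutive inner spacings of length at most $r$. The spacings have the law of $\xi_0/T,\dots,\xi_n/T$, where the $\xi_i$ are independent unit-mean exponential variables with sum $T$. So the expectation equals $(n-m)\Prob(\xi_1,\dots,\xi_m\le rT)$.

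By Chebyshev's inequality, $|rT-x|\le\delta_n:=xn^{-1/3}$ with probability $1-o(1)$, and $\delta_n\to0$. Up to $o(1)$, the last probability therefore lies between the two numbers $(1-e^{-x\pm\delta_n})^m$. Both have the form $e^{-(1+o(1))y}$, which is $e^{-y}+o(1)$ uniformly in $y\ge0$.
\end{IEEEproof}

For fixed $r$, Proposition~\ref{prop:num} makes the limit explicit as follows:
\[
\Phi(r)=\begin{cases}2(1-r),&\frac12\le r<1,\\ 2r+(1-2r)h_2,&\frac13\le r\le\frac12,\end{cases}
\]
and $2r+1.69(1-2r)<\Phi(r)<2r+1.83(1-2r)$ for every $r<\frac12$. The upper bound $2(1-r)$ of~\cite{BC} is thus attained exactly when $r\ge\frac12$, and their lower bound is never attained. For vanishing $r$, write $nr=\ln\ln n+c_n$. Then
\[
\frac1nH(S_{n,r})\to\begin{cases}0,&c_n\to-\infty,\\ h_*\exp\big(-e^{-c}/(h_*\ln2)\big),&c_n\to c\in\mathbb R,\\ h_*,&c_n\to+\infty.\end{cases}
\]

\subsection{General Densities}\label{sec:density}
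Extend $\eta$ to nonnegative vectors by $\eta(a\lambda)=a\eta(\lambda)$ for $a\ge0$.

\begin{theorem}\label{th:density}
Let the locations be independent with any fixed density $f$ on $[0,1]$, extended by zero. For fixed $r$ and $k=\lceil1/r\rceil$,
\[
\frac1nH(S_{n,r})\to\int_0^r\eta\big(f(t),f(t+r),\dots,f(t+(k-1)r)\big)\,\mathrm dt .
\]
If $r\to0$ and $nr/\log n\to\infty$, then $H(S_{n,r})/n\to h_*$, whatever the density.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:density}.
\end{IEEEproof}

\section{Conclusions}
Folding the interval modulo the connection range turns the one-dimensional RGG into a random trace. This gives the normalized structural entropy up to $o(1)$ for every connection range. It also shows that the entropy becomes linear in $n$ at $nr\approx\ln\ln n$, where a typical component first carries about $\log n$ bits.

Two questions remain open. First, we have no closed form for $h_*$, or for $h_k$ with $k\ge3$, although Lemma~\ref{lem:rate} and~\eqref{eq:compute} determine them to any precision. Second, when $nr\to\infty$ and $nr-\ln\ln n\to-\infty$, Theorem~\ref{th:main} gives $H(S_{n,r})=o(n)$ but not its exact order.

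\appendices
\section{Proof of Proposition~\ref{prop:num}}\label{app:num}
\subsection{The Values of $h_1$ and $h_2$}
Over two letters the trace is the word itself, so $\eta_2=1$ and $h_1=2$.

Over three letters, cut the word at each letter $2$. The trace records the numbers $a$ and $s-a$ of letters $1$ and $3$ in each segment, and $\nu(\tau)$ is the product of the coefficients $\binom sa$. In an infinite uniform word the segments are independent, and there is asymptotically one for every three letters. The length $s$ has law $2^s/3^{s+1}$ and mean $2$. Given $s$, the count $a$ is binomial, and $\log\binom sa$ has mean $s-b_s$. The law of large numbers and bounded convergence give
\[
\eta_3=\log3-\frac13\Big(2-\sum_{s\ge1}\frac{2^s}{3^{s+1}}b_s\Big).
\]
This yields the formula for $h_2=3\eta_3-2$.

The first twelve terms of the series sum to $1.05907\ldots<1.0591$. For the rest we use the standard bound $b_s\le\frac12\log(2\pi e(\frac s4+\frac1{12}))$~\cite{CT}. The event $s\ge13$ has probability $(2/3)^{13}$, and the conditional mean of $s$ is $15$. By Jensen's inequality, the remaining terms sum to less than $0.0156$. Since $3\log3-4<0.7549$, we obtain $h_2<1.8296$.

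\subsection{The Lower Bound on $h_*$}
We express entropy increments as mutual informations, as is customary for random walks on groups~\cite{KV}. Let $Z_1\cdots Z_m$ be a uniform word over $[k]$. Given $Z_1$, its trace $\tau_m$ is equivalent to the trace of $Z_2\cdots Z_m$. Hence
\begin{equation}\label{eq:MI}
F_k(m)-F_k(m-1)=I(Z_1;\tau_m)=\frac1k\sum_{j=1}^kD\big(P_{\tau_m\mid Z_1=j}\,\|\,P_{\tau_m}\big).
\end{equation}

Let $\sigma_i$ be the position of the first letter $i$, with $\sigma_i=\infty$ if there is none. Fix $4\le j\le k-3$. Let $A$ be the largest $a\in\{0,1,2,3\}$ with $\sigma_j<\sigma_{j+1}<\dots<\sigma_{j+a}$. Define $B$ in the same way from $\sigma_j,\sigma_{j-1},\sigma_{j-2},\sigma_{j-3}$. Both are functions of $\tau_m$. By data processing, the $j$th divergence in~\eqref{eq:MI} is at least the divergence between the conditional and unconditional laws of $(A,B)$.

As $m\to\infty$, the relative order of $\sigma_{j-3},\dots,\sigma_{j+3}$ becomes uniform. We may model it by independent uniform variables $U_i\in[0,1]$, where larger means earlier. Conditioning on $Z_1=j$ corresponds to $U_j=1$. Given $U_j=y$, the variables $A$ and $B$ are independent, and each takes the values $1,2,3$ with probabilities
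\[
u_1(y)=y-\frac{y^2}2,\qquad u_2(y)=\frac{y^2}2-\frac{y^3}6,\qquad u_3(y)=\frac{y^3}6 .
\]
These sum to one at $y=1$. The divergence for $(A,B)$ therefore tends to
\begin{align*}
D_0&=\sum_{a,b=1}^3u_a(1)u_b(1)\log\frac{u_a(1)u_b(1)}{\int_0^1u_a(y)u_b(y)\,\mathrm dy}\\
&=\frac14\log\frac{15}8+\frac13\log3+\frac19\log\frac{140}{33}+\frac16\log\frac{30}7+\frac19\log\frac{28}5+\frac1{36}\log7=1.6907\ldots
\end{align*}
Averaging~\eqref{eq:MI} over $m$ gives $\eta_k\ge(1-6/k)D_0$. Letting $k\to\infty$ gives $h_*\ge D_0>1.69$.

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}
Fix an integer $k>2h_*/\epsilon$, and write $\mu=\mu_{k+1}$. For $1\le j\le J=\lceil1/(kr)\rceil$, let \emph{block} $j$ consist of the columns $(j-1)k+1,\dots,jk+1$. Its \emph{core} consists of its first $k$ columns. Consecutive blocks share one column, and the cores partition the points. Let $t_j$ be the trace of the folded word of block $j$, with its columns renumbered $1,\dots,k+1$. Put $M_j=|t_j|$, and let $N_j$ be the number of points in core $j$.

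\subsection{The Code}
A \emph{description} consists of $b\ge1$ traces $t'_1,\dots,t'_b$ over $[k+1]$ and an integer $1\le a\le|t'_1|$. Give it the weight
\[
\frac1{|t'_1|}\prod_{j=1}^b\omega(t'_j),\qquad\omega(\tau)=\frac{\mu(\tau)}{2(|\tau|+1)(|\tau|+2)} .
\]
Since $\sum_\tau\omega(\tau)=\frac12$, the total weight is at most one. Suppose that consecutive traces agree on the number of points in their shared column. Then they define an ordered graph by the rule in Lemma~\ref{lem:fold}, and we say that the description \emph{points to} the component of its $a$th node. Let $q(C)$ be the total weight of the descriptions that point to $C$.

Let $C$ be a component of $\hat G$ whose first and last nodes lie in cores $u$ and $v$. The traces $t_u,\dots,t_v$ and the rank of the first node of $C$ in block $u$ form a description that points to $C$. Hence
\begin{equation}\label{eq:ell}
\ell(C)\le\sum_{j=u}^vY_j,\qquad Y_j=-\log\mu(t_j)+3\log(M_j+2)+1 .
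\end{equation}

\subsection{The Expected Excess}
Define
\[
D_j=\big(Y_j-(k+1)xh_*\big)^++h_*(kx-N_j)^+ .
\]
All blocks except possibly the last two lie inside $[0,1]$. For these blocks, $M_j$ and $N_j$ are binomial with means $(k+1)x$ and $kx$, and the folded word is uniform given $M_j$. The last claim of Lemma~\ref{lem:rate} and the inequality $\eta_{k+1}\le h_*$ then give $\E D_j=o(x)$, uniformly in $j$. For the last two blocks, $-\log\mu(t_j)\le M_j\log(k+1)$ gives $\E D_j=O(x)$. Since $Jx\le n/k+x$ and $x=o(n)$, we obtain $\sum_j\E D_j=o(n)$.

The component $C$ contains all points of the cores strictly between $u$ and $v$. So $|C|\ge\sum_{u<j<v}N_j$, and~\eqref{eq:ell} gives
\[
\big(\ell(C)-h_*|C|\big)^+\le2(k+1)xh_*+(v-u-1)^+xh_*+\sum_{j=u}^vD_j .
\]
We now sum over the components. A given index $j$ satisfies $u<j<v$ for at most one component. It satisfies $u\le j\le v$ for at most $k$ components, because each of these meets core $j$ and each column is a clique. Therefore
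\[
\E\sum_i\big(\ell(C_i)-h_*|C_i|\big)^+\le2(k+1)h_*\,x\E K+h_*Jx+k\sum_j\E D_j .
\]
By~\eqref{eq:K}, $x\E K\le x+nxe^{-x}=o(n)$. The right side is thus at most $h_*n/k+o(n)$, which is below $\epsilon n$ for large $n$.

\section{Proof of Theorem~\ref{th:sparse}}\label{app:sparse}
Rescale the interval to $[0,n]$, so that the range is $x$, and write $\pi=\pi_x$. Let $\Omega_C\subset\mathbb R_+^{|C|-1}$ be the set of gap vectors that induce $C$, and let $L(\mathbf y)$ be the sum of the coordinates of $\mathbf y$. Then
\[
\pi(C)=\int_{\Omega_C}e^{-L(\mathbf y)}\,\mathrm d\mathbf y,\qquad\sum_{|C|=m}\pi(C)=(1-e^{-x})^{m-1}.
\]
We use Stirling's bounds $2\sqrt j\,(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$ for $j\ge1$. The first of them implies $u^j/j!\le e^u/(2\sqrt j)$ for all $u\ge0$.

\subsection{Upper Bound}
Any $d\le n-1$ inner spacings have joint density
\[
\frac{n!}{n^n}\frac{((n-L(\mathbf y))^+)^{n-d}}{(n-d)!}\le\frac e2\sqrt{\frac n{n-d}}\;e^{-L(\mathbf y)} .
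\]
A component with $d+1$ nodes has $n-d$ possible starting nodes. So the number $N_C$ of components equal to $C$ satisfies $\E N_C\le2n\pi(C)$. For each $\beta\in(0,1)$ there is a constant $c_\beta$ with $g(y)\le c_\beta y^\beta$ for all $y\ge0$. Hence
\[
H(S)\le\sum_Cg(\E N_C)\le c_\beta(2n)^\beta\sum_C\pi(C)^\beta .
\]
By H\"older's inequality,
\[
\sum_{|C|=m}\pi(C)^\beta\le\big[4^{1-\beta}(1-e^{-x})^\beta\big]^{m-1}.
\]
The bracket is increasing in $x$, and it is below one when $\beta>2/(2-\log(1-e^{-x}))$. This proves the upper bound on $\beta(x)$, the uniform statement for $x\le x_0$, and $H(S)\le n^{\beta(x)+o(1)}$.

\subsection{An Occupancy Sum}
From now on $x$ is fixed. Put $\rho(C)=(1-e^{-x})\pi(C)$ and
\[
A_m(N)=\sum_{|C|=m}\min\{1,N\rho(C)\},\qquad A(N)=\sum_{m\ge1}A_m(N).
\]
We claim that
\begin{equation}\label{eq:A}
\beta(x)>0\qquad\text{and}\qquad A(N)\ge N^{\beta(x)-o(1)}\quad\text{as }N\to\infty .
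\end{equation}

Let $|C|=m$ and $|C'|=m'$. Consider the connected ordered graphs $C''$ on $m+m'$ nodes whose first $m$ nodes induce $C$ and whose last $m'$ nodes induce $C'$. The gaps are independent and the middle gap must be at most $x$, so $\sum\rho(C'')=\rho(C)\rho(C')$. The function $\min\{1,\cdot\}$ is subadditive and supermultiplicative. It follows that
\[
A_{m+m'}(NN')\ge A_m(N)A_{m'}(N').
\]
Since $A$ is nondecreasing, a single inequality $A_m(N_0)\ge N_0^\beta$ with $N_0>1$ implies $A(N)\ge N^{\beta-o(1)}$.

The path and the triangle give $A_3(N_0)=2$ for large $N_0$, so $A$ grows at least as a positive power. On the other hand, $A(N)\le N^\beta\sum_C\rho(C)^\beta$ for $\beta\le1$. Hence $\beta(x)>0$.

Now let $0<\beta<\beta(x)$, and suppose that $A_m(N)<N^\beta$ for all $m$ and all $N>1$. Then fewer than $N^\beta$ graphs of each size have $\rho(C)\ge1/N$. Only $O(\log N)$ sizes are possible, because $\rho(C)\le(1-e^{-x})^{|C|}$. Summing over dyadic ranges of $\rho$ shows that $\sum_C\rho(C)^{\beta'}<\infty$ for every $\beta'>\beta$. This contradicts $\beta<\beta(x)$, and~\eqref{eq:A} follows.

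\subsection{Lower Bound}
The function $p(C)=e^{-x}\pi(C)$ is a probability distribution on connected ordered graphs. Fix a list $(C_1,\dots,C_K)$ with $n$ nodes in total, and let $\mathbf y$ collect the gaps inside its components. The remaining coordinates are the first location and the excesses over $x$ of the $K-1$ gaps between components. They range over a simplex of volume $u^K/K!\le e^u$, where $u=n-(K-1)x-L(\mathbf y)$, and over the empty set if $u<0$. The ordered locations have density $n!/n^n$. Thus
\[
\Prob\big(\hat G=(C_1,\dots,C_K)\big)\le e^{1+x}\sqrt n\prod_{i=1}^Kp(C_i).
\]

For an isomorphism class $c$ of connected graphs, put $\bar p(c)=\sum_{C\in c}p(C)$. Let $s$ be a structure with $n_c$ components in class $c$ and $K$ components in total. Summing over its ordered graphs gives
\[
\Prob(S=s)\le e^{1+x}\sqrt n\,K!\prod_c\frac{\bar p(c)^{n_c}}{n_c!}
=e^{1+x}\sqrt n\,\frac{K!\,e^K}{K^K}\prod_c\frac{e^{-K\bar p(c)}(K\bar p(c))^{n_c}}{n_c!}.
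\]
Every atom of a Poisson law with mean $z$ is at most $e^{-\min\{1,z\}}$. Hence
\[
-\log\Prob(S=s)\ge\sum_c\min\{1,K\bar p(c)\}-\log(e^{2+x}n).
\]
Each class contains at most two ordered graphs, $K\le n$, and $p\ge e^{-x}\rho$. So the last sum is at least $\frac K{2n}A(ne^{-x})$. Taking expectations,
\[
H(S)\ge\frac{\E K}{2n}A(ne^{-x})-\log(e^{2+x}n).
\]
By~\eqref{eq:K}, $\E K/n\to e^{-x}$. Now~\eqref{eq:A} gives $H(S)\ge n^{\beta(x)-o(1)}$.

\section{Proof of Theorem~\ref{th:density}}\label{app:density}
Each column is a clique, so $K\le\lceil1/r\rceil$. By~\eqref{eq:GS}, in both regimes it suffices to prove the claim for $H(\hat G)$.

\subsection{Continuity in the Density}
Merge the numbers $X_i$ and $X_i+r$ in increasing order, and record to which of the two families each belongs. The resulting binary word of length $2n$ is equivalent to $\hat G$. It is the Dyck path of~\cite[App.~C]{BC}.

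Let $f'$ be a density at total variation distance $\delta\le\frac12$ from $f$, with ordered graph $\hat G'$. Couple the samples so that each pair of points differs with probability $\delta$. One binary word is then obtained from the other by deleting, on average, $2\delta n$ letters and inserting as many. The deleted and the inserted positions are given by two binary masks of length $2n$. Each mask has entropy at most $2nH_{\mathrm b}(\delta)$, where $H_{\mathrm b}$ is the binary entropy function. Given the masks, the inserted letters cost at most $2\delta n$ bits on average. Therefore, uniformly in $r$,
\begin{equation}\label{eq:TV}
|H(\hat G)-H(\hat G')|\le n\big(4H_{\mathrm b}(\delta)+2\delta\big).
\end{equation}

\subsection{Fixed Range}
Partition $[0,kr]$ into intervals of length $r/B$, and let $f_B$ be obtained by averaging $f$ over each of them. For the density $f_B$, cut the folded word into $B$ pieces according to height. Let $\lambda_b$ be the value of the vector $(f_B(t+jr))_{0\le j<k}$ in the $b$th range of heights. Given their lengths, the pieces are independent, and piece $b$ has independent letters with law proportional to $\lambda_b$. Its expected length is $n\|\lambda_b\|_1r/B$. The argument of Proposition~\ref{prop:ordered}, with $kB$ letter counts, gives the entropy
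\[
n\sum_{b=1}^B\frac rB\,\eta(\lambda_b)+O(\log n).
\]
This proves the claim for $f_B$.

As $B\to\infty$, $f_B\to f$ in $L^1$. By~\eqref{eq:rate}, $\eta$ is a uniform limit of continuous functions on the simplex. So its extension is continuous, and $0\le\eta(\lambda)\le\|\lambda\|_1\log k$. The integrals for $f_B$ therefore converge to the integral for $f$, and~\eqref{eq:TV} completes this case.

\subsection{Vanishing Range}
By~\eqref{eq:TV}, we may assume that $f$ is constant on each of $B$ equal subintervals of $[0,1]$, with $B$ fixed. Their point counts $n_1,\dots,n_B$ have entropy $O(\log n)$. Given the counts, the ordered graphs on the subintervals are independent and have the i.u.d.\ laws of $\hat G_{n_b,Br}$. By Proposition~\ref{prop:ordered} and~\eqref{eq:Phi3}, their entropies are $h_*n_b+o(n)$, uniformly in $n_b\le n$.

The graph $\hat G$ and the counts determine these $B$ graphs. Conversely, only the edges across the $B-1$ cuts are missing from them. As in Lemma~\ref{lem:fold}, the edges across one cut are described by a binary word with one letter for each point within distance $r$ of the cut. These words have total entropy $O(nr+\log n)=o(n)$. Hence $H(\hat G)=h_*n+o(n)$.

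\begin{thebibliography}{99}
\bibitem{CS} Y.~Choi and W.~Szpankowski, ``Compression of graphical structures: Fundamental limits, algorithms, and experiments,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.
\bibitem{BC} M.-A.~Badiu and J.~P.~Coon, ``Structural complexity of one-dimensional random geometric graphs,'' arXiv:2107.13495.
\bibitem{Paton} J.~Paton, H.~Hartle, H.~Stepanyants, P.~van der Hoorn, and D.~Krioukov, ``Entropy of labeled versus unlabeled networks,'' arXiv:2204.08508.
\bibitem{VCB} P.~K.~Vippathalla, J.~P.~Coon, and M.-A.~Badiu, ``On the entropy of a random geometric graph,'' arXiv:2601.10778.
\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math.~85. Springer, 1969.
\bibitem{Viennot} G.~X.~Viennot, ``Heaps of pieces, I: Basic definitions and combinatorial lemmas,'' in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math.~1234. Springer, 1986.
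\bibitem{Savari} S.~A.~Savari, ``Compression of words over a partially commutative alphabet,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~7, 2004.
\bibitem{VNB} A.~M.~Vershik, S.~Nechaev, and R.~Bikbov, ``Statistical properties of braid groups in locally free approximation,'' arXiv:math/9905190.
\bibitem{VG} L.~R.~Varshney and V.~K.~Goyal, ``Benefiting from disorder: Source coding for unordered data,'' arXiv:0708.2310.
\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{DM} V.~Diekert and Y.~M\'etivier, ``Partial commutation and traces,'' in \emph{Handbook of Formal Languages}, vol.~3. Springer, 1997.
\bibitem{DFK} M.~Dyer, A.~Frieze, and R.~Kannan, ``A random polynomial-time algorithm for approximating the volume of convex bodies,'' \emph{J. ACM}, vol.~38, no.~1, 1991.
\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik, ``Random walks on discrete groups: Boundary and entropy,'' \emph{Ann. Probab.}, vol.~11, no.~3, 1983.
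\end{thebibliography}

\end{document}
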